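\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\opt{\mathrm{opt}}
\def\into{\hookrightarrow}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Explicit and random general representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

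\begin{abstract}
For every quiver and every dimension vector, we write down a representation by integer matrices whose subrepresentations have only those dimension vectors that occur in all representations. It is an optimal expander for all slope functions at once, and the construction also works over $\F_q[t]$.
Over a fixed finite field, we show that a random representation of an acyclic quiver has precisely the general subrepresentations, up to an error of lower order.
\end{abstract}

\maketitle

\section{Introduction}

A tuple of $n \times n$-matrices $T_1,\dots,T_k$ over a field $F$ is a dimension expander with coefficient $\epsilon$, or an \emph{$\epsilon$-expander}, if each subspace $U \leq F^n$ with $\dim U \leq n/2$ satisfies
\[
\dim(U + T_1U + \dots + T_kU) \geq (1+\epsilon)\dim U.
\]
Explicit families were constructed by Lubotzky and Zelmanov \cite{LZ} in characteristic zero, by Bourgain and Yehudayoff \cite{BY} over all fields, and with much stronger expansion over large fields in \cite{FG,GRX}. Reineke \cite{Re1} found the best coefficient $\epsilon_{\opt}$ over algebraically closed fields by regarding the tuple as a representation of a generalized Kronecker quiver. Jezernik and Reineke \cite{JR} showed that random tuples over a finite field achieve every smaller coefficient.

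Expansion makes sense for arbitrary quivers, and by \cite{Re2} the existence of uniform expanders characterizes the wild ones. The best expanders are the \emph{general} representations, whose subrepresentations have only unavoidable dimension vectors. Their existence comes from Schofield's theory \cite{Sc}. The concluding remarks of \cite{Re2} point out two drawbacks of this argument. It does not produce any example, and it needs an algebraically closed field.

In this note, we address both. For every quiver and every dimension vector, we give a closed formula for a general representation over $\Z$ or over $\F_q[t]$, computable in polynomial time, see Theorem \ref{thm:explicit}. All its nonempty quiver Grassmannians have the expected dimension. This gives explicit optimal expanders for all wild quivers, and an explicit point on every nonempty moduli space of stable representations. Over $\C$, the symmetric powers of one fixed tuple of $2 \times 2$-matrices are general in all dimensions, see Theorem \ref{thm:sym}. Thus the approach to expanders through irreducible unitary representations, used in \cite{LZ}, can reach $\epsilon_{\opt}$.

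Over a fixed finite field, we determine the dimension vectors of the subrepresentations of a random representation of any acyclic quiver up to an error $O(\sqrt{n \log n})$, see Theorem \ref{thm:random}. Half of this statement extends the first moment argument of \cite{JR}. The other half produces rational subrepresentations, and shows that the coefficient in \cite{JR} is sharp for random tuples.

Two questions remain out of our reach. We have no explicit optimal expanders over a fixed finite field, and we do not know whether special tuples over a finite field can exceed $\epsilon_{\opt}$ by a fixed amount in large dimensions.

The construction borrows from the theory of algebraic curves. At each vertex we count ramification with a Wronskian, following Eisenbud and Harris \cite{EH1}, in the folded form of Guruswami and Kopparty \cite{GK} that also underlies \cite{FG,GRX}. Each arrow plays the role of a node in the theory of limit linear series \cite{EH2}. It is this gluing that allows for an arbitrary quiver.

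\section{Subrepresentations and the Euler form}

Let $Q$ be a finite quiver with vertex set $I$ and $m \geq 1$ arrows. Loops and oriented cycles are allowed unless stated otherwise. A representation $M$ of dimension vector $d$ consists of spaces $V_i$ of dimension $d_i$ and of maps $T_a \colon V_i \to V_j$ for the arrows $a \colon i \to j$. These representations form an affine space $\Rep_d$. The \emph{Euler form} is
\[
\langle e,f \rangle = \sum_{i \in I} e_i f_i - \sum_{a \colon i \to j} e_i f_j.
\]
For representations $U, V$ of dimension vectors $e, f$, the linear map
\begin{equation} \label{eq:complex}
\bigoplus_{i} \Hom(U_i,V_i) \to \bigoplus_{a \colon i \to j} \Hom(U_i,V_j),
\qquad
(\phi_i) \mapsto (T_a^V \phi_i - \phi_j T_a^U)
\end{equation}
has kernel $\Hom(U,V)$ and cokernel $\Ext(U,V)$, so $\langle e,f \rangle$ is the difference of their dimensions. Let $\ext(e,f)$ be the least value of $\dim \Ext(U,V)$ over an algebraically closed field.

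Over such a field, the representations admitting a subrepresentation of dimension vector $e$ form a closed subset $S_e \subseteq \Rep_d$. We write $e \into d$ if $S_e = \Rep_d$. By results of Schofield \cite{Sc}, extended to all characteristics by Crawley-Boevey \cite{CB}, these notions do not depend on the field, and
\begin{equation} \label{eq:schofield}
e \into d \iff \ext(e,d-e) = 0,
\qquad
\ext(e,f) = \max_{e' \into e} \, (-\langle e',f \rangle).
\end{equation}

Call a representation over $F$ \emph{general} if, over the algebraic closure of $F$, all dimension vectors $e$ of its subrepresentations satisfy $e \into d$. This is a Zariski open condition, and it is preserved by field extensions.

Let us recall the link with expansion from \cite{Re2}. A slope function is a quotient $\mu = \Theta/\kappa$ of linear functionals on dimension vectors, with $\kappa$ positive. For $0 < \delta < 1$, the expansion coefficient of $M$ is
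\begin{equation} \label{eq:coefficient}
\min \{ \mu(M) - \mu(U) \mid 0 \neq U \leq M, \ \kappa(U) \leq \delta \kappa(M) \}.
\end{equation}
Over an algebraically closed field, a general representation maximizes this number on $\Rep_d$, for all $\mu$ and $\delta$. In particular, if $T_0,\dots,T_k$ is a general representation of dimension vector $(n,n)$ of the Kronecker quiver with $k+1 \geq 3$ arrows, and $T_0$ is invertible, then by \cite{Re1} the matrices $T_0^{-1}T_1,\dots,T_0^{-1}T_k$ form an expander with coefficient
\[
\epsilon_{\opt} = \tfrac12 \left( k+1-\sqrt{k^2-2k+5} \right).
\]

For Kronecker quivers, the relation $e \into d$ can be read off from the sign of $\langle e,d-e \rangle$ in the relevant range. This fails for arbitrary quivers. However, a subrepresentation that is not general always contains one for which the sign is negative. The proof is a standard argument with maximal destabilizing subobjects, compare \cite{Be}.

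\begin{lemma} \label{lem:witness}
Let $M$ be a representation of dimension vector $d$ over a perfect field, with a subrepresentation $U$ of dimension vector $e$. Then $M$ has a subrepresentation whose dimension vector $e'$ satisfies $\langle e',d-e' \rangle \leq -\ext(e,d-e)$.
\end{lemma}
\begin{proof}
Let $f = d-e$. Over the algebraic closure, consider the subrepresentations of $U$ that minimize $\langle \,\cdot\,, f \rangle$. This function is additive on exact sequences, so the minimizers are closed under sums. The largest minimizer $U'$ is Galois invariant, hence defined over the base field. Its dimension vector $e'$ satisfies $\langle e',f \rangle \leq -\ext(e,f)$ by \eqref{eq:schofield}.

Every quotient $Y$ of $U'$ has $\langle \dim Y,f \rangle \leq 0$, and every nonzero subrepresentation $Y$ of $U/U'$ has $\langle \dim Y,f \rangle > 0$. Thus $\Hom(U',U/U') = 0$, and so $\langle e',e-e' \rangle \leq 0$. Adding the two inequalities gives the claim.
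\end{proof}

\section{Explicit general representations}

By Lemma \ref{lem:witness} and \eqref{eq:schofield}, a representation is general as soon as all its subrepresentations over the algebraic closure satisfy
\begin{equation} \label{eq:goal}
\sum_{a \colon i \to j} e_i(d_j-e_j) \leq \sum_{i} e_i(d_i-e_i).
\end{equation}
Given a subrepresentation, we will attach a weight to each end of each arrow. The two weights of an arrow add up to at least its term on the left, and the weights at a vertex add up to at most its term on the right.

We index coordinates starting from $0$. For a subspace $U \leq F^d$ of dimension $e$, let $S(U)$ be the set of positions of the first nonzero coordinates of the nonzero vectors in $U$. We can write $S(U) = \{ s + \lambda_s \mid 0 \leq s < e \}$ with $0 \leq \lambda_0 \leq \dots \leq \lambda_{e-1} \leq d-e$. The \emph{weight} of $U$ is
\[
w(U) = \sum_s \lambda_s = \sum_{s \in S(U)} s - \binom{e}{2}.
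\]
It counts the pairs $r < s$ with $r \notin S(U)$ and $s \in S(U)$. The Pl\"ucker coordinate of $U$ indexed by $S(U)$ is nonzero. If we list the dual basis in reverse order, then the annihilator satisfies $S(U^\perp) = \{ d-1-r \mid r \notin S(U) \}$, and hence
\begin{equation} \label{eq:dual}
w(U^\perp) = w(U).
\end{equation}

\subsection{Counting ramification at a vertex}

Let $\gamma \in F^\times$ have order at least $2mn$. For $0 \leq b < 2m$ and $0 \leq s < n$, put
\begin{equation} \label{eq:newton}
N_{b,s}(x) = \prod_{r=0}^{s-1} \left( x - \gamma^{bn+r} \right).
\end{equation}
For every $b$ and $d \leq n$, the polynomials $N_{b,0},\dots,N_{b,d-1}$ form a basis of the space $F[x]_{<d}$ of polynomials of degree less than $d$. Write $w_b(U)$ for the weight of a subspace $U$ in this basis. If $f_0,\dots,f_{e-1}$ is a basis of $U$, its \emph{folded Wronskian} is
\[
W_U(x) = \det \left( f_r(\gamma^c x) \right)_{0 \leq r,c < e}.
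\]
Up to a scalar it depends only on $U$, and it is linear in the Pl\"ucker coordinates. The next lemma is the argument of \cite{GK}, applied to complete flags.

\begin{lemma} \label{lem:vertex}
Let $U \leq F[x]_{<d}$ have dimension $e$. Then $W_U \neq 0$. Counted with multiplicity, it has at most $e(d-e)$ nonzero roots, and at least $\sum_b w_b(U)$ of them are powers of $\gamma$.
\end{lemma}
\begin{proof}
Take a basis of $U$ with distinct degrees. The leading coefficient of $W_U$ is then a nonzero multiple of a Vandermonde determinant in distinct powers of $\gamma$, and the degree is at most $e(d-1) - \binom e2$. A basis with distinct orders of vanishing at $0$ shows that $x^{\binom e2}$ divides $W_U$. This leaves at most $e(d-e)$ nonzero roots.

Now fix $b$, and choose the basis so that the first nonzero coordinate of $f_r$ with respect to \eqref{eq:newton} is in position $r + \lambda_r$. Thus $f_r(\gamma^{bn+l}) = 0$ for $0 \leq l < r+\lambda_r$. There are $w_b(U)$ pairs $(s,u)$ with $1 \leq u \leq \lambda_s$. We group them by the value $j = s+u-e$, which satisfies $-e < j < d-e$. If $(s,u)$ has the least $s$ in its group, then the group has at most $\min(e-s,u)$ members.

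Evaluate the matrix at $x = \gamma^{bn+j}$. For $r \geq s$ and all $c$, we have $j + c < s+u \leq r+\lambda_r$. The entries with $r \geq s$ and $c \geq -j$ therefore vanish. This zero block has $e-s$ rows and $\min(e,s+u)$ columns, so the corank of the matrix is at least $\min(e-s,u)$. The multiplicity of $\gamma^{bn+j}$ as a root of $W_U$ is at least this corank, hence at least the size of the group. These roots are distinct as $b$ and $j$ vary.
\end{proof}

\subsection{Forcing ramification along an arrow}

Let $K$ be a field with a valuation $v \colon K^\times \to \Q$ and valuation ring $O$, and let $v(\pi) = 1$. The \emph{reduction} $\overline U$ of a subspace $U \leq K^d$ is the image of $U \cap O^d$ modulo the maximal ideal. Reduction preserves dimensions and annihilators. If the Pl\"ucker coordinates of $U$ are scaled to have least valuation $0$, they reduce to those of $\overline U$.

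\begin{lemma} \label{lem:arrow}
Let $U \leq K^d$ and $U' \leq K^{d'}$ be subspaces of dimensions $e$ and $e'$ that are orthogonal under the pairing
\[
B(f,g) = \sum_{s < \min(d,d')} \pi^s f_s g_s.
\]
Then $w(\overline U) + w(\overline{U'}) \geq ee'$.
\end{lemma}
\begin{proof}
Fix an irrational number $0 < \theta < 1$. Let $p_S$ be the Pl\"ucker coordinates of $U$, scaled as above, and write $\Sigma S$ for the sum of the elements of $S$. Choose $S$ minimizing $v(p_S) + \theta \, \Sigma S$. Comparing with $S(\overline U)$, whose coordinate is a unit, gives $\Sigma S \leq \Sigma S(\overline U)$.

For $s \in S$, let $f \in U$ be the vector with $f_s = 1$ that vanishes on the rest of $S$. By Cramer's rule, its coordinate at $r \notin S$ is $\pm p_{S \cup \{r\} \setminus \{s\}}/p_S$. The choice of $S$ and the irrationality of $\theta$ give
\[
v(f_r) > \theta(s-r) \qquad \text{for all } r \neq s.
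\]
Choose a set $S'$ for $U'$ in the same way, with $1-\theta$ in place of $\theta$. If $s$ lies in $S'$ as well, we get $g \in U'$ with $g_s = 1$ and $v(g_r) > (1-\theta)(s-r)$ for $r \neq s$. The term of $B(f,g)$ with index $s$ then has valuation $s$, and all other terms have larger valuation. This contradicts $B(f,g) = 0$.

Hence $S$ and $S'$ are disjoint sets of nonnegative integers, and so
\[
w(\overline U) + w(\overline{U'}) \geq \Sigma S + \Sigma S' - \binom e2 - \binom{e'}2 \geq \binom{e+e'}{2} - \binom e2 - \binom{e'}2 = ee'. \qedhere
\]
\end{proof}

\subsection{Optimal expanders for all quivers}

Let $R = \Z$ or $R = \F_q[t]$. Let $d$ be a dimension vector and $n = \max_i d_i$. Choose a prime element $\pi \in R$, and $\gamma \in R$ whose residue modulo $\pi$ is a unit of order at least $2mn$. Number the arrows by $a = 0,\dots,m-1$. We define a representation $M_d$ on the modules $V_i = R[x]_{<d_i}$ by letting the arrow $a \colon i \to j$ act as
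\begin{equation} \label{eq:definition}
T_a N_{2a,s} =
\begin{cases}
\pi^s N_{2a+1,\,d_j-1-s} & \text{if } s < d_j, \\
0 & \text{otherwise,}
\end{cases}
\qquad (0 \leq s < d_i).
\end{equation}
For fixed $R$, we can take a residue field of size $O(mn)$ and find $\pi$ and $\gamma$ by search. The matrices are then computed in time polynomial in $m$ and $n$.

The subrepresentations of dimension vector $e$ form the quiver Grassmannian $\Gr_e(M_d)$, a closed subvariety of $\prod_i \Gr_{e_i}(V_i)$.

\begin{theorem} \label{thm:explicit}
For every quiver and every dimension vector $d$, the representation $M_d$ is general over the fraction field of $R$. Moreover, for $e \into d$, all irreducible components of $\Gr_e(M_d)$ have dimension $\langle e,d-e \rangle$.
\end{theorem}
\begin{proof}
Let $K$ be the algebraic closure of the fraction field, and extend the $\pi$-adic valuation to $K$. The polynomials \eqref{eq:newton} are monic, so for each $b$ they give a basis of the same lattice $O[x]_{<d_i}$. The reduction of a subspace thus does not depend on $b$.

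Let $U = (U_i)$ be a subrepresentation over $K$ of dimension vector $e$, and take an arrow $a \colon i \to j$. Use the basis $N_{2a,s}$ on $V_i$, and the reversed dual of the basis $N_{2a+1,s}$ on $V_j^*$. In these coordinates, $g(T_af)$ is the pairing $B(f,g)$ of Lemma \ref{lem:arrow}. The subspaces $U_i$ and $U_j^\perp$ are orthogonal under it, so the lemma and \eqref{eq:dual} give
\[
w_{2a}(\overline{U_i}) + w_{2a+1}(\overline{U_j}) \geq e_i(d_j-e_j).
\]
Different ends of arrows use different indices $b$. By Lemma \ref{lem:vertex} over the residue field, the polynomial $\prod_i W_{\overline{U_i}}$ therefore has at least $\sum_a e_i(d_j-e_j)$ roots among the powers of $\gamma$, and at most $\sum_i e_i(d_i-e_i)$ nonzero roots in total. This proves \eqref{eq:goal}, so $M_d$ is general. It also shows that at most $\langle e,d-e \rangle$ nonzero roots are not powers of $\gamma$.

Let $X$ be a component of $\Gr_e(M_d)$ of dimension $c$. The variety $\Gr_e(M_d)$ is the zero locus of a section of a vector bundle of rank $\sum_a e_i(d_j-e_j)$, so $c \geq \langle e,d-e \rangle$. For the converse, choose $z_1,\dots,z_c \in O$ whose residues are distinct, nonzero and not powers of $\gamma$. This is possible because the residue field of $K$ is infinite and $\gamma$ has finite order in it. Each expression $\prod_i W_{U_i}(z_l)$ is a section of the ample line bundle $\mathcal O(1,\dots,1)$ on the product of Grassmannians. Hence these $c$ sections have a common zero $U \in X$. After reduction, the $z_l$ are roots of $\prod_i W_{\overline{U_i}}$, and so $c \leq \langle e,d-e \rangle$.
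\end{proof}

\begin{corollary}
Over any algebraically closed field containing $R$, the representation $M_d$ has the largest expansion coefficient \eqref{eq:coefficient} in $\Rep_d$ for all $\mu$ and $\delta$. It is $\mu$-stable for every $\mu$ that admits a stable representation of dimension vector $d$.
\end{corollary}
\begin{proof}
Both properties depend only on the dimension vectors of subrepresentations, and those of $M_d$ occur in every representation.
\end{proof}

In particular, the uniform expanders of wild quivers in \cite{Re2} can be taken to be the representations $M_d$, and they are defined over $\Q$ and over $\F_q(t)$.

\begin{remark}
Quiver Grassmannians are projective over $R$, so $M_d$ remains general modulo all but finitely many primes of $R$. Our argument does not tell which primes are exceptional.
\end{remark}

\subsection{Symmetric powers are optimal expanders}

In characteristic zero, a single choice of parameters serves all dimensions.

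\begin{theorem} \label{thm:sym}
Let the matrices $g_a \in \GL_2(\C)$, one for each arrow, have algebraically independent entries. Then for all $n$, the maps $\Sym^{n-1}(g_a)$ form a general representation of dimension vector $(n,\dots,n)$.
\end{theorem}
\begin{proof}
For fixed $n$, the tuples with this property form a Zariski open set defined over $\Q$. It is thus enough to find one such tuple over $\Q(t)$. On $\Q(t)[x]_{<n}$, put
\[
(T_af)(x) = (x-2a-1)^{n-1} f \left( 2a + \frac{t}{x-2a-1} \right).
\]
This is the symmetric power of an invertible $2 \times 2$-matrix. It is also given by \eqref{eq:definition}, with $\pi = t$ and with $(x-b)^s$ in place of $N_{b,s}$. The residue field of the $t$-adic valuation has characteristic zero. There the classical Wronskian $\det(f_r^{(c)})$ of an $e$-dimensional subspace $U$ is nonzero, has degree at most $e(n-e)$, and vanishes to order $w_b(U)$ at $x = b$, see \cite{EH1}. This replaces Lemma \ref{lem:vertex}, and \eqref{eq:goal} follows as before.
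\end{proof}

The entries of independent Haar random elements of $\mathrm U(2)$ are almost surely algebraically independent. Applying the theorem to the Kronecker quiver, we see that for $k \geq 2$ and almost all $g_1,\dots,g_k \in \mathrm U(2)$, the tuple $\Sym^{n-1}(g_1),\dots,\Sym^{n-1}(g_k)$ is an $\epsilon_{\opt}$-expander for every $n$.

\section{General subrepresentations over finite fields}

In this section, $Q$ is acyclic. We write $|e| = \sum_i |e_i|$, measure distances between dimension vectors in this norm, and let $n = |d| \geq 2$. Implied constants depend only on $Q$. Subrepresentations of a representation over $\F_q$ are always taken over $\F_q$.

\begin{theorem} \label{thm:random}
Let $M \in \Rep_d(\F_q)$ be uniformly random. With probability $1 - O(1/n)$, both of the following hold.
\begin{enumerate}
\item The dimension vector of every subrepresentation of $M$ is at distance $O(\log n)$ from some $e \into d$.
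\item Every $e \into d$ is at distance $O(\sqrt{n \log n})$ from the dimension vector of a subrepresentation of $M$.
\end{enumerate}
\end{theorem}

The first part comes from the first moment. For the second part, the second moment gives a subrepresentation with a probability that may be very small. We then amplify this probability using concentration in the \emph{rank metric}
\[
\rho(M,M') = \sum_a \rank(T_a - T'_a).
\]

\subsection{Perturbing representations}

\begin{lemma} \label{lem:trim}
If $M'$ has a subrepresentation of dimension vector $e$, then $M$ has one whose dimension vector is at distance $O(\rho(M,M'))$ from $e$.
\end{lemma}
\begin{proof}
Add to the given subspaces the subrepresentation of $M$ generated by the images of all $T_a - T'_a$. The sum is a subrepresentation of $M$. The added part has dimension at most $\rho(M,M')$ times the number of paths in $Q$.
\end{proof}

\begin{lemma} \label{lem:dense}
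Let $\ext(e,f) \leq L$. Over an algebraically closed field, the representations at distance at most $L$ from $S_e$ are Zariski dense in $\Rep_{e+f}$.
\end{lemma}
\begin{proof}
Let $P \subseteq \Rep_{e+f}$ be the linear space of representations that preserve fixed subspaces of dimension vector $e$. Choose $U \oplus V \in P$ with $\dim \Ext(U,V) \leq L$. Consider the base change map $\prod_i \GL_{e_i+f_i} \times P \to \Rep_{e+f}$, whose image is $S_e$. The cokernel of its differential at $(1,U \oplus V)$ is the cokernel of \eqref{eq:complex}. It is thus spanned by at most $L$ coordinate vectors $E_l$ of $\Rep_{e+f}$, each of rank one. The map $(g,M,c) \mapsto gM + \sum_l c_lE_l$ has surjective differential at some point, so it is dominant.
\end{proof}

\subsection{Counting subrepresentations}

The number of $e$-dimensional subspaces of $\F_q^d$ lies between $q^{e(d-e)}$ and $4q^{e(d-e)}$. Fixed subspaces of dimension vector $e$ form a subrepresentation with probability $q^{-\sum_a e_i(d_j-e_j)}$. The expected number of subrepresentations of dimension vector $e$ thus lies between $q^{\langle e,d-e \rangle}$ and $4^{|I|}q^{\langle e,d-e \rangle}$. Put
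\[
L = \left\lceil \log_2 \left( 4n \cdot 4^{|I|}(n+1)^{|I|} \right) \right\rceil \ll \log n.
\]
Call a representation of dimension vector $d'$ \emph{typical} if $\ext(e,d'-e) \leq L$ for the dimension vectors $e$ of all its subrepresentations.

\begin{proposition}[first moment] \label{prop:first}
If $|d'| \leq n$, a uniformly random element of $\Rep_{d'}(\F_q)$ is typical with probability at least $1 - 1/(4n)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:witness}, a representation that is not typical has a subrepresentation with $\langle e',d'-e' \rangle < -L$. Summing over the at most $(n+1)^{|I|}$ choices of $e'$, this has probability at most $(n+1)^{|I|} 4^{|I|} q^{-L}$.
\end{proof}

\begin{proposition}[second moment] \label{prop:second}
If $e \into d$, a uniformly random $M \in \Rep_d(\F_q)$ has a subrepresentation of dimension vector $e$ with probability at least $q^{-O(n \log n)}$.
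\end{proposition}
\begin{proof}
Let $f = d-e$, and let $X$ count the subrepresentations $U$ of dimension vector $e$ for which $U$ and $M/U$ are typical. Given that fixed subspaces form a subrepresentation $U$, both $U$ and $M/U$ are uniformly random. Hence $\Ex X \geq \frac12 q^{\langle e,f \rangle}$.

We group the pairs $U,U'$ counted by $X^2$ according to the dimension vector $e-g$ of $U \cap U'$. Then $(U+U')/U$ has dimension vector $g$. By typicality, only those $g$ occur for which
\[
\ext(e-g,g) \leq L \qquad \text{and} \qquad \ext(g,f-g) \leq L.
\]
We claim that they satisfy $\langle e-g,f-g \rangle \geq -Ln$.

To see this, work over the algebraic closure. Since $\ext(e,f) = 0$, the pairs $(Y,Z) \in \Rep_e \times \Rep_f$ with $\Ext(Y,Z) = 0$ form a nonempty open set. By Lemma \ref{lem:dense}, we can choose such a pair with $Y$ at distance at most $L$ from some $Y' \in S_{e-g}$, and $Z$ at distance at most $L$ from some $Z' \in S_g$. Passing to $(Y',Z')$ changes \eqref{eq:complex} by a map of rank at most $L|f| + L|e|$, so $\dim \Ext(Y',Z') \leq Ln$. This space surjects onto $\Ext(Y'',Z'')$ for any subrepresentation $Y''$ of $Y'$ and quotient $Z''$ of $Z'$. Taking these of dimension vectors $e-g$ and $f-g$ proves the claim.

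Now count the pairs of subspaces with a given $g$. At the vertex $i$, choose $U_i$, then $U_i \cap U'_i$, then $U_i + U'_i$, and finally $U'_i$. This gives at most $4^3q^{c}$ choices, where
\[
c = e_if_i + (e_i-g_i)g_i + g_i(f_i-g_i) + g_i^2 = 2e_if_i - (e_i-g_i)(f_i-g_i).
\]
An arrow $a \colon i \to j$ imposes the linear conditions $U_i \otimes U_j^\perp$ and $U'_i \otimes U_j'^\perp$ on $T_a$. They span a space of dimension $2e_if_j - (e_i-g_i)(f_j-g_j)$. Therefore
\[
\Ex X^2 \leq \sum_g 4^{3|I|} q^{2\langle e,f \rangle - \langle e-g,f-g \rangle} \leq (n+1)^{|I|} 4^{3|I|} q^{2\langle e,f \rangle + Ln},
\]
and the proposition follows from $\P(X \geq 1) \geq (\Ex X)^2/\Ex X^2$.
\end{proof}

\subsection{Concentration in the rank metric}

A set of density $q^{-o(n^2)}$ is at distance $o(n)$ from most representations. We prove this by combining Marton's coupling method \cite{Ma} with the leftover hash lemma \cite{ILL}.

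\begin{lemma} \label{lem:concentration}
Let $A \subseteq \Rep_d(\F_q)$ have density at least $q^{-D}$, where $D \geq n$. For uniformly random $M$, we have $\Ex \rho(M,A) \ll \sqrt D$.
\end{lemma}
\begin{proof}
Let $r = \lceil \sqrt D \rceil$ and $d'_j = \max(d_j-r,0)$. For each vertex $j$, choose a uniformly random linear surjection $h_j \colon \F_q^{d_j} \to \F_q^{d'_j}$. Independently, let $M'$ be uniform in $A$, and list the columns of all its matrices as $c_1,\dots,c_N$, where $N \leq mn$.

Suppose that $c_l$ takes values in $\F_q^{d_j}$, and let $\nu_l$ be its distribution given the earlier columns. Put $Y_l = \log_q (q^{d_j}\nu_l(c_l))$, so that $\sum_l Y_l \leq D$. Since $\P(Y_l < -u) \leq q^{-u}$ for $u \geq 0$, the negative part of $Y_l$ has expectation at most $2$. Call a vector $x$ \emph{heavy} if $\nu_l(x) > q^{r/2-d_j}$. Then
\[
\sum_l \P(c_l \text{ is heavy}) \leq 2(D+2N)/r.
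\]

Let $\sigma$ be the restriction of $\nu_l$ to the vectors that are not heavy. Two distinct vectors have the same image under $h_j$ with probability at most $q^{-d'_j}$. If $d_j > r$, then by Cauchy-Schwarz the expected $\ell^1$-distance between the image of $\sigma$ and the uniform measure of the same mass is at most
\[
\Big( q^{d_j-r} \sum_x \sigma(x)^2 \Big)^{1/2} \leq q^{-r/4}.
\]
If $d_j \leq r$, this distance is zero. On average, the total variation distance between the image of $\nu_l$ and the uniform distribution is thus at most $\P(c_l \text{ is heavy}) + q^{-r/4}$.

For fixed maps $h_j$, generate $M$ and $M'$ together column by column. At each step, couple the uniform column of $M$ with $c_l$ so that their images under $h_j$ agree with the largest possible probability. Apart from the columns where the images differ, all columns of $T_a - T'_a$ lie in $\ker h_j$, which has dimension at most $r$. Hence
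\[
\Ex \rho(M,M') \leq mr + 2(D+2N)/r + Nq^{-r/4} \ll \sqrt D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
By Proposition \ref{prop:first}, $M$ is typical with probability $1 - O(1/n)$. In that case, let $e'$ be the dimension vector of a subrepresentation, so that $\ext(e',d-e') \leq L$. By Lemmas \ref{lem:dense} and \ref{lem:trim}, the finitely many closed sets $S_e$ with $|e-e'| \ll L$ cover a dense subset of $\Rep_d$ over the algebraic closure. One of them is therefore the whole space, which proves the first part.

For the second part, let $e \into d$, and let $A$ be the set of representations over $\F_q$ with a subrepresentation of dimension vector $e$. Proposition \ref{prop:second} and Lemma \ref{lem:concentration} give $\Ex \rho(M,A) \ll \sqrt{n \log n}$. Changing one of the at most $mn$ independent columns of $M$ changes $\rho(M,A)$ by at most $1$. By the bounded differences inequality \cite{Mc}, it exceeds its expectation by $u$ with probability at most $\exp(-2u^2/mn)$. Take $u$ to be a large multiple of $\sqrt{n \log n}$, sum over all $e$, and apply Lemma \ref{lem:trim}.
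\end{proof}

\begin{corollary}
Let $k \geq 2$. The largest $\epsilon$ for which a random $k$-tuple of $n \times n$-matrices over $\F_q$ is an $\epsilon$-expander tends to $\epsilon_{\opt}$ in probability as $n \to \infty$.
\end{corollary}
\begin{proof}
The lower bound is proved in \cite{JR}. For the upper bound, apply Theorem \ref{thm:random} to the Kronecker quiver with arrows $T_0,\dots,T_k$ and dimension vector $(n,n)$. We may condition on $T_0$ being invertible, as this has probability at least $1/4$. The matrices $T_0^{-1}T_l$ are then independent and uniform.

By \cite[Proposition 3.4]{Re1}, we have $(x,y) \into (n,n)$ if and only if
\[
x(n-x) + y(n-y) - (k+1)x(n-y) \geq 0.
\]
The left side vanishes at $(n/2,(1+\epsilon_{\opt})n/2)$, and within distance $o(n)$ of this point it decreases in $x$ and increases in $y$. Let $u \ll \sqrt{n \log n}$ be the error in the second part of the theorem. For large $n$, we can take $x = \lfloor n/2-u \rfloor$ and $y = \lceil (1+\epsilon_{\opt})n/2 \rceil$. With high probability, we obtain a subspace of dimension between $n/2-2u-1$ and $n/2$ that expands to dimension at most $y+u$. The expansion coefficient is thus at most $\epsilon_{\opt} + O(\sqrt{\log n/n})$.
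\end{proof}

\end{document}
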